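\documentclass[12pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{\textbf{Remark}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\den}{den}

\begin{document}
\title{A subexponential bound for cyclotomic $\lambda$-invariants of modular forms\footnote{2020 Mathematics Subject Classification. 11R23, 11F67, 11G05, 11N13, 20H05}}
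\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Pour $p=2$ ou $3$, on majore par $\exp(N^{o(1)})$ l'invariant $\lambda$ cyclotomique de toute courbe elliptique sur $\Q$ de conducteur $N$ ayant bonne réduction ordinaire en $p$. Pour $p$ quelconque, on obtient une majoration analogue sur une branche de chaque signe.
\end{abstract}
\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Let $p$ be $2$ or $3$. We prove that the cyclotomic $\lambda$-invariant of an elliptic curve over $\Q$ of conductor $N$, with good ordinary reduction at $p$, is at most $\exp(N^{o(1)})$. Nothing is assumed about the residual representation or the $\mu$-invariant. For an arbitrary prime $p\nmid N$ and an ordinary newform of weight $2$ on $\Gamma_0(N)$, we obtain a bound of this kind on one branch of each sign of the $p$-adic $L$-function. The main step shows that the cycles $\{0,a/p^m\}$ generate the image of the homology of $X_1(N)$ in that of $X_0(N)$ once $m\gg_\eps\exp((\log N)^\eps)$.
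\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Introduction}
Let $E$ be an elliptic curve over $\Q$ of conductor $N$, with good ordinary reduction at $p$. Since the work of Mazur \cite{Ma} and of Mazur and Swinnerton-Dyer \cite{MSD}, the arithmetic of $E$ in the cyclotomic $\Z_p$-extension $\Q_\infty$ has been measured by two integers $\mu$ and $\lambda$. The second is the $\Z_p$-corank of the Selmer group of $E$ over $\Q_\infty$. It is finite by the theorems of Kato \cite{Ka} and Rohrlich \cite{Ro}, and it is at most the number of zeros of the $p$-adic $L$-function.

These theorems do not say how large $\lambda$ can be in terms of $N$. A non-zero complex $L$-value shows that the $p$-adic $L$-function is not zero, and gives an upper bound for $\mu$. It does not locate the first coefficient of minimal valuation. For this one needs a quantitative non-vanishing theorem modulo powers of $p$. The purpose of this article is to prove one.

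Let $f$ be a newform of weight $2$ on $\Gamma_0(N)$, ordinary at a prime $p\nmid N$. Its $p$-adic $L$-function consists of power series $L_\chi(f,T)$, called its branches, indexed by the characters $\chi$ of the torsion subgroup of $\Z_p^*$ (see \S\ref{notations}). The sign of a branch is $\chi(-1)$.

\begin{theo}\label{main}
For every $\eps>0$ there is a constant $C(\eps)$ with the following property. Let $f$, $N$ and $p$ be as above, and fix a sign. Among the branches of this sign whose $\mu$-invariant is smallest, there is one such that
\[\lambda(L_\chi(f,T))<p^{\,m},\qquad m\leq C(\eps)\exp\bigl((\log N)^\eps\bigr).\]
If $p=2$ or $3$, there is only one branch of each sign, so the bound holds for every branch.
\end{theo}

\begin{coro}\label{elliptic}
Let $E/\Q$ be an elliptic curve of conductor $N$, with good ordinary reduction at $p\in\{2,3\}$. Both the analytic and the algebraic $\lambda$-invariant of $E$ over $\Q_\infty$ satisfy
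\[\log(1+\lambda)\ll_\eps\exp\bigl((\log N)^\eps\bigr).\]
In particular $\lambda\leq\exp(N^{o(1)})$.
\end{coro}

The same argument gives a statement about modular curves in which no eigenform appears.

\begin{theo}\label{homology}
For $\eps>0$ and $N\geq2$ there is an integer $m\leq C(\eps)\exp((\log N)^\eps)$ such that, for every prime $p\nmid N$, the subgroup of $H_1(X_0(N),\Z)$ generated by the cycles $\{0,a/p^m\}$, for $a\in\Z$, contains the image of $H_1(X_1(N),\Z)$.
\end{theo}

\begin{remark}
(1) The earlier work closest to ours is the following.

$\bullet$ For Dirichlet characters, Ferrero and Washington \cite{FW} proved that $\mu=0$, and Ferrero \cite{Fe} gave an explicit bound for $\lambda$. Their method rests on a closed formula for the measure, which is not available for cusp forms.

$\bullet$ The idea of studying the $p$-adic $L$-function of a cusp form modulo $p$ by generating homology with symbols of $p$-power denominator appears in the work of Kim and Sun \cite{KS}. We do not claim novelty for the qualitative form of Theorem \ref{homology}. The new point is the size of $m$.

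$\bullet$ Greenberg's conjecture \cite[Conjecture 1.11]{Gr} on the vanishing of $\mu$ has been proved, for a fixed elliptic curve and all but finitely many $p$, in \cite{GE}. Paşol and Ţurcaş \cite{PT} prove a version averaged over Galois orbits for a fixed newform. In these works the form is fixed and $p$ is large. Here $p$ may be as small as $2$, and the level varies.

We know of no earlier upper bound for $\lambda$ in terms of $N$ that is valid for all ordinary elliptic curves, at any prime.

(2) Our argument has three ingredients.

$\bullet$ If the denominator of a cusp $y$ divides $p^n-1$, the homothety of centre $y$ and ratio $p^n$ has integer coefficients. Two such homotheties give a translation. This device comes from the solution of the congruence subgroup problem for $\SL_2(\Z[1/p])$ by Mennicke \cite{Me} and Serre \cite{Se}. It uses symbols of denominator up to $p^{2n+1}$. Applied directly to generators of $\Gamma_0(N)$, it bounds $n$ only by a power of $N$.

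$\bullet$ We first modify each generator by two elementary matrices, so that a single small $n$ works for all of them. This requires divisors of $p^n-1$ in prescribed residue classes. We start from many primes $r$ with $r-1\mid n$, found by Prachar's pigeonhole argument \cite{Pr}, as in \cite{APR} and \cite{AGP}.

$\bullet$ To distribute the products of these primes we use Linnik's method of applying the large sieve to a high power of a short sum. This needs more than $x^{1/2}$ such primes below $x$. The equidistribution theorem of Zhang \cite{Zh} and Polymath \cite{Po} supplies them.

(3) The results have two limitations. First, we do not obtain a bound for $\lambda$ that is polynomial in $N$, which would correspond to $m\ll\log N$. Second, for $p\geq5$ we cannot prescribe the branch, so Corollary \ref{elliptic} remains open for these primes.
\end{remark}

Sections 2 and 3 are preparatory, and independent of each other. The first concerns congruence subgroups and the second the divisors of $p^n-1$. In \S4 we combine them to prove a theorem on modular symbols with finite coefficients, which contains Theorem \ref{homology}. The application to $\lambda$-invariants is in \S5.

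\subsection{Notations}\label{notations}
Throughout, $N\geq2$ is an integer and $p$ is a prime not dividing $N$. We write $\den x$ for the denominator of $x\in\Q$, and $\phi$ for Euler's function. The group $\GL_2(\Q)$ acts on $\PP^1(\Q)$ by homographies. We put
\[u_+=\mat1101,\qquad u_-=\mat10N1.\]

\subsubsection*{Modular symbols}
Let $\Delta_0$ be the group of divisors of degree $0$ on $\PP^1(\Q)$, and put $\{x,y\}=(y)-(x)$. A \emph{modular symbol} of level $N$, with values in an abelian group $A$, is a $\Gamma_0(N)$-invariant homomorphism $\varphi:\Delta_0\to A$. We attach to it the maps
\[F(x)=\varphi\{\infty,x\}\quad(x\in\PP^1(\Q)),\qquad \theta(\gamma)=F(\gamma\infty)\quad(\gamma\in\Gamma_0(N)).\]
Then $F(\infty)=0$ and
\begin{equation}\label{trans}
F(\gamma x)=F(x)+\theta(\gamma).
\end{equation}
So $\theta$ is a homomorphism, and it vanishes on every element that fixes a cusp. In particular $\theta(u_\pm)=0$, and $F$ has period $1$.

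\subsubsection*{$p$-adic $L$-functions}
Let $f=\sum a_nq^n$ be a newform of weight $2$ on $\Gamma_0(N)$. Let $\cO$ be the ring of integers of a $p$-adic completion of its coefficient field, and let $\varpi$ be a uniformizer. We assume that $a_p\in\cO^*$, and denote by $\alpha$ the unit root of $X^2-a_pX+p$.

We recall the construction of \cite{MSD} and \cite{MTT}. After division by periods, $f$ gives two non-zero modular symbols with values in $\cO$. The associated functions satisfy $F^\pm(-x)=\pm F^\pm(x)$ and
\begin{equation}\label{hecke}
a_pF^\pm(x)=F^\pm(px)+\sum_{b=0}^{p-1}F^\pm\Bigl(\frac{x+b}p\Bigr).
\end{equation}
There are $\cO$-valued measures $\nu^\pm$ on $\Z_p^*$ with
\begin{equation}\label{measure}
\nu^\pm(a+p^j\Z_p)=\alpha^{-j}F^\pm(a/p^j)-\alpha^{-j-1}F^\pm(a/p^{j-1})\qquad(j\geq1,\ p\nmid a).
\end{equation}

Let $p^*=p$ if $p$ is odd, and $p^*=4$ if $p=2$. Let $W$ be the torsion subgroup of $\Z_p^*$, and let $W_0$ be a set of representatives of $W/\{\pm1\}$. Write $x\in\Z_p^*$ as $\zeta(1+p^*)^{l(x)}$, with $\zeta\in W$ and $l(x)\in\Z_p$. For a character $\chi:W\to\Z_p^*$ with $\chi(-1)=\pm1$, put
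\[L_\chi(f,T)=\sum_{\zeta\in W_0}\chi(\zeta)\int_{\zeta+p^*\Z_p}(1+T)^{l(x)}\,d\nu^\pm(x)\in\cO[[T]].\]
This series is non-zero by \cite{Ro}.

For a non-zero series $\sum c_iT^i\in\cO[[T]]$, the invariant $\mu$ is the least $\varpi$-adic valuation of the $c_i$, and $\lambda$ is the first index at which it is attained. A change of periods multiplies all the branches of one sign by the same constant. It therefore does not affect Theorem \ref{main}.

\section{Congruence subgroups}
\subsection{Generators of $\Gamma_1(N)$}
\begin{lemma}\label{generators}
The group $\Gamma_1(N)$ is generated by matrices whose entries have absolute value at most $16N^4$.
\end{lemma}
\begin{proof}
A class in $\Gamma_1(N)\backslash\SL_2(\Z)$ is determined by its bottom row modulo $N$. Represent this row by $(c,d)$, with $1\leq c,d\leq N$ and $\gcd(c,d,N)=1$. Let $t$ be the product of the primes that divide $c$ but not $d$. Then $d'=d+tN$ is prime to $c$, and $d'\leq2N^2$. Choose $a$ with $1\leq a\leq c$ and $ad'\equiv1\bmod c$, and put $b=(ad'-1)/c$. The matrix $\mat abc{d'}$ represents the class, and its entries are at most $2N^2$. For the trivial class we take the identity matrix instead.

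By Schreier's lemma, $\Gamma_1(N)$ is generated by elements $gs{g'}^{-1}$, where $g,g'$ are among these representatives and $s\in\{u_+,\mat0{-1}10\}$. The entries of such an element have absolute value at most $4(2N^2)^2$.
\end{proof}

\begin{lemma}\label{elementary}
If $N\mid M$, then $\Gamma_1(N)$ is generated by $\Gamma(M)$, $u_+$ and $u_-$.
\end{lemma}
\begin{proof}
Let $(Nc,d)$ be the bottom row of an element of $\Gamma_1(N)$. Right multiplication by $u_+^i$ replaces $d$ by $d+iNc$, and right multiplication by $u_-^j$ replaces $c$ by $c+jd$. Using these two operations in turn, we can arrange successively that $d$ is prime to $M$, that $c\equiv1\bmod M$, that $d\equiv1\bmod M$, and that $c\equiv0\bmod M$. The first step is possible because $\gcd(Nc,d)=1$, and the third because $d\equiv1\bmod N$. The resulting matrix is congruent modulo $M$ to a power of $u_+$.
\end{proof}

\subsection{Ihara's lemma}
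Put $\delta_\infty=\mat p001$. The next statement is a standard form of Ihara's lemma (compare \cite{Ri}). We include its deduction from the theorems of Ihara, Mennicke and Serre.

\begin{prop}\label{ihara}
Let $A$ be a finite abelian group, and let $\theta,\theta':\Gamma_1(N)\to A$ be homomorphisms. Suppose that $\theta(u_\pm)=0$, and that
\[\theta'(\gamma)=\theta(\delta_\infty\gamma\delta_\infty^{-1})\quad\text{for all }\gamma\in\Gamma_1(N)\cap\Gamma_0(p).\]
Then $\theta=0$.
\end{prop}
\begin{proof}
Let $\widetilde\Gamma$ be the group of matrices in $\SL_2(\Z[1/p])$ that are congruent to $\mat1*01$ modulo $N$. It is dense in $\SL_2(\Q_p)$. By \cite[Chapter II, \S1.4]{Trees}, it is the amalgam of $\Gamma_1(N)$ and $\delta_\infty^{-1}\Gamma_1(N)\delta_\infty$ along their intersection $\Gamma_1(N)\cap\Gamma_0(p)$. So $\theta'$ and $\gamma\mapsto\theta(\delta_\infty\gamma\delta_\infty^{-1})$ are the restrictions of one homomorphism $\widetilde\Gamma\to A$.

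Every subgroup of finite index of $\SL_2(\Z[1/p])$ contains a principal congruence subgroup \cite{Me}, \cite{Se}. The kernel of our homomorphism therefore contains the one of level $M$, for some multiple $M$ of $N$ prime to $p$. That subgroup is normalized by $\delta_\infty$, so $\theta$ vanishes on $\Gamma(M)$. Now apply Lemma \ref{elementary}.
\end{proof}

\section{Divisors of $p^n-1$ in arithmetic progressions}
We use three results of analytic number theory.

$\bullet$ \emph{Smooth moduli} (\cite[Theorem 1.1]{Po}, improving on \cite{Zh}). There is $\eta_0>0$ such that, for every $B>0$,
\begin{equation}\label{zhang}
\sum_e\Bigl|\psi(x;e,1)-\frac x{\phi(e)}\Bigr|\ll_B\frac x{(\log x)^B}.
\end{equation}
Here $e$ runs over the squarefree integers $e\leq x^{0.52}$ with no prime factor above $x^{\eta_0}$, and $\psi(x;e,1)$ is the sum of the von Mangoldt function over the integers up to $x$ that are $\equiv1\bmod e$. The cited theorem allows any exponent below $\frac12+\frac7{300}$.

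$\bullet$ \emph{The large sieve} (\cite[Theorem 7.13]{IK}). For complex numbers $b_k$,
\begin{equation}\label{sieve}
\sum_\xi\Bigl|\sum_{k\leq Y}b_k\xi(k)\Bigr|^2\leq(Q^2+Y)\sum_{k\leq Y}|b_k|^2,
\end{equation}
where $\xi$ runs over the primitive Dirichlet characters of conductor at most $Q$.

$\bullet$ \emph{Linnik's theorem} (\cite[Corollary 18.8]{IK}, together with the prime number theorem for bounded moduli). There are absolute constants $L$ and $X_0$ such that, if $\gcd(c,d)=1$, $d\neq0$ and $X\geq\max(|d|^L,X_0)$, then
\begin{equation}\label{linnik}
\#\{\ell\leq X\text{ prime}:\ell\equiv c\bmod d\}\geq\frac X{d^2(\log X)^2}.
\end{equation}

\subsection{Primes $r$ with $r-1$ dividing a small integer}
\begin{lemma}\label{prachar}
Let $\eta>0$. If $x$ is large enough in terms of $\eta$, there is a positive integer $n\leq x\,4^{x^\eta}$ such that at least $x^{0.515}$ primes $r\leq x$ satisfy $r-1\mid n$.
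\end{lemma}
\begin{proof}
Fix an integer $B$ with $0.52/B<\min(\eta,\eta_0)$, and put $z=x^{0.52/B}$. The implied constants below depend on $B$. Let $\cE$ be the set of products of $B$ distinct primes from $(z/2,z]$. Its elements lie in $(2^{-B}x^{0.52},x^{0.52}]$, and $|\cE|\gg x^{0.52}(\log x)^{-B}$. Hence $\sum_{e\in\cE}1/\phi(e)\gg(\log x)^{-B}$. By \eqref{zhang}, used with the exponent $B+1$,
\[\sum_{e\in\cE}\psi(x;e,1)\gg x(\log x)^{-B}.\]
By the divisor bound, proper prime powers contribute $O(x^{0.6})$ to this sum. So there are $\gg x(\log x)^{-B-1}$ pairs $(r,e)$ with $r\leq x$ prime, $e\in\cE$ and $e\mid r-1$.

For each pair, $k=(r-1)/e$ is at most $2^Bx^{0.48}$. Some value of $k$ therefore occurs for $\gg x^{0.52}(\log x)^{-B-1}$ pairs, and these pairs have distinct primes $r$. Let $n$ be the product of this $k$ and all the primes up to $z$. Then $r-1\mid n$ for each of these $r$, and $n\leq k4^z\leq x\,4^{x^\eta}$.
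\end{proof}

\subsection{Two divisors in one residue class}
\begin{prop}\label{divisors}
For $\eps>0$ and $N\geq2$ there is a positive integer
\[n\ll_\eps\exp\bigl((\log N)^\eps\bigr)\]
such that, for every prime $p$, some class $s\in(\Z/N\Z)^*$ has the following property. For all coprime integers $c,d$ with $d\equiv s\bmod N$ and $|d|\leq N^{12}$, there are a prime $\ell\equiv c\bmod d$ and two distinct positive divisors $d_1,d_2$ of $p^n-1$ with
\[d_1\equiv d_2\equiv d\bmod N\ell.\]
\end{prop}
\begin{proof}
Put $L'=\max(5000,12L+1)$ and $Q=\max(N^{L'},Q_0)$, where $Q_0$ is large in terms of $\eps$. All the inequalities below hold for $Q_0$ large enough. Put
\[x=(\log Q)^{2000},\qquad R=\lceil x^{0.51}\rceil.\]
Let $n$ be given by Lemma \ref{prachar} with $\eta=\eps/4000$. It does not depend on $p$, and
\[n\leq(\log Q)^{2000}\,4^{(\log Q)^{\eps/2}}\ll_\eps\exp\bigl((\log N)^\eps\bigr).\]

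(I) \emph{The class $s$.} At most $2\log Q$ primes divide $Np$. So there is a set $\cR$ of $R$ primes $r\leq x$ with $r\nmid Np$ and $r-1\mid n$. For $J\subset\cR$, put $d_J=\prod_{r\in J}r$. By Fermat's theorem, these are $2^R$ distinct divisors of $p^n-1$, and they are prime to $N$. Choose a class $s$ modulo $N$ that contains at least $2^R/N$ of them.

(II) \emph{Exceptional characters.} Call a primitive character $\xi$ of conductor at most $Q$ \emph{exceptional} if $|\sum_{r\in\cR}\xi(r)|>R/2$. Let $K$ be the least integer with $x^K\geq Q^2$. Then $x^K\leq xQ^2$ and $4K\leq(\log Q)^2=x^{0.001}$. Write
\[\Bigl(\sum_{r\in\cR}\xi(r)\Bigr)^K=\sum_{k\leq x^K}b_k\xi(k),\]
where $b_k$ counts the ordered factorizations of $k$ into $K$ elements of $\cR$. We have $b_k\leq K!$ and $\sum b_k=R^K$, so $\sum b_k^2\leq(KR)^K$. By \eqref{sieve}, the number of exceptional characters is at most
\[\frac{2x^K(KR)^K}{(R/2)^{2K}}=2\Bigl(\frac{4Kx}R\Bigr)^K\leq2x^{0.491K}\leq2(xQ^2)^{0.491}\leq Q^{0.985}.\]
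Let $\cB$ be the set of primes that divide the conductor of an exceptional character, or divide $N$, or belong to $\cR$. A conductor has at most $2\log Q$ prime factors, so $|\cB|\leq Q^{0.99}$.

(III) \emph{The prime $\ell$.} Let $c,d$ be as in the statement. We have $d\neq0$, since $d$ is a unit modulo $N$. Apply \eqref{linnik} with $X=Q/N$. The number of primes $\ell\leq Q/N$ with $\ell\equiv c\bmod d$ is at least
\[\frac Q{N^{25}(\log Q)^2}\geq\frac{Q^{0.995}}{(\log Q)^2}>|\cB|.\]
Choose such a prime $\ell$ outside $\cB$. Then $d$ and all the $d_J$ are prime to $N\ell$.

(IV) \emph{The divisors.} The number of $J$ with $d_J\equiv d\bmod N\ell$ is
\[\frac1{\phi(N\ell)}\sum_{\xi\bmod N\ell}\overline\xi(d)\prod_{r\in\cR}(1+\xi(r)).\]
The characters that factor through $(\Z/N\Z)^*$ contribute
\[\frac{\#\{J:d_J\equiv s\bmod N\}}{\ell-1}\geq\frac{2^R}{N\ell}\geq\frac{2^R}Q.\]
Any other $\xi$ is induced by a primitive character whose conductor is at most $Q$ and is divisible by $\ell$. That character is not exceptional. By the inequality of arithmetic and geometric means,
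\[\prod_{r\in\cR}|1+\xi(r)|^2\leq\Bigl(2+\frac2R\sum_{r\in\cR}\operatorname{Re}\xi(r)\Bigr)^R\leq3^R.\]
The number of $J$ is thus at least $2^R/Q-3^{R/2}$. This exceeds $2$, because $R\geq(\log Q)^{1020}$.
\end{proof}

\section{Modular symbols of denominator $p^m$}
Fix $\eps>0$. Let $n$ and $s$ be given by Proposition \ref{divisors}, and put
\[m=2n+1.\]
This integer depends only on $\eps$ and $N$, and $m\leq C(\eps)\exp((\log N)^\eps)$.

\begin{theo}\label{symbols}
Let $\varphi$ be a modular symbol of level $N$ with values in a finite abelian group $A$. Suppose that there are $\kappa,\beta\in A$ such that
\begin{equation}\label{hyp}
F(x)=\kappa+v_p(\den x)\,\beta
\end{equation}
for all $x\in p^{-m}\Z$. Then $\theta$ vanishes on $\Gamma_1(N)$, and \eqref{hyp} holds for all $x\in\Z[1/p]$.
\end{theo}

We keep the hypothesis of this theorem until the end of its proof in \S\ref{end}.

\subsection{Translates by matrices of $p$-power determinant}
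For $j\geq0$, let $\Sigma_j$ be the set of integer matrices of determinant $p^j$ whose lower left entry is divisible by $N$. It is stable under left and right multiplication by $\Gamma_0(N)$. Every $g\in\Sigma_j$ can be written
\begin{equation}\label{hermite}
g=\gamma\mat{p^i}b0{p^k},\qquad\gamma\in\Gamma_0(N),\quad i+k=j,\quad0\leq b<p^k.
\end{equation}
Indeed, the Hermite normal form gives this with $\gamma\in\SL_2(\Z)$, and $\gamma$ lies in $\Gamma_0(N)$ because $p\nmid N$.

Represent $x\in\PP^1(\Q)$ by a primitive column vector $\tilde x$. For $g\in\Sigma_j$, the greatest common divisor of the coordinates of $g\tilde x$ is a power $p^{e(g,x)}$ of $p$. The orbits $\Gamma_0(N)0$ and $\Gamma_0(N)\infty$ are disjoint, since $N\geq2$. So we may define
\[\Phi(g,x)=\begin{cases}F(gx)+e(g,x)\beta&\text{if }x\in\Gamma_0(N)0,\\ F(gx)-e(g,x)\beta&\text{if }x\in\Gamma_0(N)\infty.\end{cases}\]
For $\gamma\in\Gamma_0(N)$, the definition and \eqref{trans} give
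\begin{equation}\label{equiv}
\Phi(g\gamma,x)=\Phi(g,\gamma x),\qquad\Phi(\gamma g,x)=\Phi(g,x)+\theta(\gamma).
\end{equation}

\begin{lemma}\label{edge}
If $g\in\Sigma_j$ with $j\leq m$, and $\gamma\in\Gamma_0(N)$, then
\[\Phi(g,\gamma0)-\Phi(g,\gamma\infty)=\kappa+j\beta.\]
\end{lemma}
\begin{proof}
By \eqref{equiv} and \eqref{hermite}, we may assume that $\gamma=1$ and $g=\mat{p^i}b0{p^k}$. Then $\Phi(g,\infty)=-i\beta$. The denominator of $g0=b/p^k$ is $p^{k-e(g,0)}$, so \eqref{hyp} gives $\Phi(g,0)=\kappa+k\beta$.
\end{proof}

\subsection{Cusps whose denominator divides $p^n-1$}
Put $\delta_i=\mat1i0p$ for $0\leq i<p$.

\begin{lemma}\label{twocusps}
Let $\gamma_1,\gamma_2\in\Gamma_0(N)$ have the same first column. Suppose that their lower right entries $d_1,d_2$ are distinct positive divisors of $p^n-1$. Then $\Phi(\delta_i,\gamma_10)$ does not depend on $i\in\{0,\dots,p-1\}$.
\end{lemma}
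\begin{proof}
Put $y_1=\gamma_10$ and $y_2=\gamma_20$. Since $\gamma_1\infty=\gamma_2\infty$, Lemma \ref{edge} gives $\Phi(g,y_1)=\Phi(g,y_2)$ for all $g\in\Sigma_j$ with $j\leq m$.

Let $F^\flat(x)=F(x)-v_p(\den x)\beta$ for $x\in\Q$. This function has period $1$. Let $g\in\Sigma_j$ be upper triangular, with lower right entry $p^k$, and let $y\in\{y_1,y_2\}$. As $p\nmid\den y$, we have $v_p(\den gy)=k-e(g,y)$, and hence
\begin{equation}\label{flat}
\Phi(g,y)=F^\flat(gy)+k\beta.
\end{equation}
For such a matrix $g$, with $j\leq m$, we conclude that
\begin{equation}\label{same}
F^\flat(gy_1)=F^\flat(gy_2).
\end{equation}

The numbers $(p^n-1)y_1$ and $(p^n-1)y_2$ are integers. Put $w=(p^n-1)(y_1-y_2)$. Let $c$ be the common lower left entry of $\gamma_1$ and $\gamma_2$. It is non-zero because $d_1\neq d_2$, and
\[y_1-y_2=\frac{d_1-d_2}{c\,d_1d_2}.\]
Since $0<|d_1-d_2|<p^n$, we get $v_p(w)<n$.

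For $z\in p^{-n}\Z$, consider the matrices
\[g_z=\begin{pmatrix}p^n&p^nz\\0&p^{n+1}\end{pmatrix}\in\Sigma_{2n+1},\qquad g'_z=\begin{pmatrix}1&(p^n-1)y_2+p^nz\\0&p^{n+1}\end{pmatrix}\in\Sigma_{n+1}.\]
They satisfy
\[g_zy_1=\frac{y_1+z}p,\qquad g_zy_2=g'_zy_2=\frac{y_2+z}p,\qquad g'_zy_1=\frac{y_1+z-p^{-n}w}p.\]
Apply \eqref{same} to $g_z$ and to $g'_z$. We find that the function $z\mapsto F^\flat((y_1+z)/p)$ on $p^{-n}\Z$ has period $p^{-n}w$. It also has period $p$. Because $v_p(w)<n$, the group generated by these two periods contains $\Z$. So $F^\flat(\delta_iy_1)$ does not depend on $i$, and \eqref{flat} finishes the proof.
\end{proof}

\begin{prop}\label{allcusps}
Let $\gamma\in\Gamma_0(N)$ have lower right entry $d$, with $d\equiv s\bmod N$ and $|d|\leq N^{12}$. Then $\Phi(\delta_i,\gamma\infty)$ does not depend on $i\in\{0,\dots,p-1\}$.
\end{prop}
\begin{proof}
Let $(Nc,d)$ be the bottom row of $\gamma$, and let $\ell,d_1,d_2$ be given by Proposition \ref{divisors}. Put
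\[\gamma'=\gamma u_-^{(\ell-c)/d},\qquad\gamma_k=\gamma'u_+^{(d_k-d)/(N\ell)}\quad(k=1,2).\]
The bottom row of $\gamma'$ is $(N\ell,d)$, and that of $\gamma_k$ is $(N\ell,d_k)$. So Lemma \ref{twocusps} applies to $\gamma_1$ and $\gamma_2$. We have $\gamma'0=\gamma0$ and $\gamma_1\infty=\gamma'\infty$. By Lemma \ref{edge},
\[\Phi(\delta_i,\gamma\infty)=\Phi(\delta_i,\gamma'\infty)=\Phi(\delta_i,\gamma_10)-\kappa-\beta,\]
and the right-hand side does not depend on $i$.
\end{proof}

\subsection{Passage to $\Gamma_1(N)$}\label{end}
By \eqref{hermite}, the set $S=\Gamma_0(N)\backslash\Sigma_1$ consists of the $p+1$ classes of $\delta_0,\dots,\delta_{p-1}$ and $\delta_\infty$. For $\gamma\in\Gamma_0(N)$ and $g\in\Sigma_1$, put
\[h_\gamma(g)=\Phi(g,\gamma\infty)-\Phi(g,\infty).\]
By \eqref{equiv}, $h_\gamma$ is a function on $S$, and
\begin{equation}\label{cocycle}
h_{\gamma\gamma'}(g)=h_\gamma(g)+h_{\gamma'}(g\gamma).
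\end{equation}
So the elements $\gamma$ for which $h_\gamma$ is constant form a subgroup $H$ of $\Gamma_0(N)$. The constant value defines a homomorphism $\theta':H\to A$.

\begin{lemma}\label{constant}
The group $H$ contains $\Gamma_1(N)$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma_0(N)$ have entries of absolute value at most $N^{10}$, and lower right entry $\equiv s\bmod N$. We first show that $\gamma\in H$.

Proposition \ref{allcusps} applies to $\gamma$ and to $u_-\gamma$. Also $\Phi(\delta_i,\infty)=0$ for $0\leq i<p$. So $h_\gamma$ and $h_{u_-\gamma}$ are constant on $S\setminus\{\delta_\infty\}$. Since $u_-0=0$, Lemma \ref{edge} gives $h_{u_-}=0$, and then \eqref{cocycle} gives $h_{u_-\gamma}(g)=h_\gamma(gu_-)$. Hence $h_\gamma$ is also constant on $S\setminus\{\delta_\infty u_-\}$. The first column of $\delta_\infty u_-=\mat p0N1$ is not divisible by $p$, so its class differs from that of $\delta_\infty$. As $|S|\geq3$, the two subsets cover $S$ and meet. Thus $\gamma\in H$.

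Now choose $\gamma_0\in\Gamma_0(N)$ with entries in $[0,N]$ and bottom row $(N,d_0)$, where $d_0\equiv s\bmod N$. If $\gamma$ is one of the generators of Lemma \ref{generators}, the entries of $\gamma_0\gamma$ have absolute value at most $32N^5\leq N^{10}$, and its lower right entry is $\equiv s\bmod N$. So $\gamma_0$ and $\gamma_0\gamma$ lie in $H$, and therefore so does $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symbols}]
Let $\gamma\in\Gamma_1(N)\cap\Gamma_0(p)$. Then $e(\delta_\infty,\gamma\infty)=e(\delta_\infty,\infty)=1$, so
\[\theta'(\gamma)=h_\gamma(\delta_\infty)=F(\delta_\infty\gamma\infty)=\theta(\delta_\infty\gamma\delta_\infty^{-1}).\]
By Lemma \ref{constant} and Proposition \ref{ihara}, $\theta$ vanishes on $\Gamma_1(N)$.

It follows that $\theta\bigl(\mat abcd\bigr)=\rho(d)$ for some homomorphism $\rho:(\Z/N\Z)^*\to A$. A fraction $a/p^j$ in lowest terms equals $\gamma0$ for some $\gamma\in\Gamma_0(N)$ with second column $(a,p^j)$. By \eqref{trans},
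\[F(a/p^j)=F(0)+j\rho(p).\]
Taking $j=0$ and $j=1$ gives $F(0)=\kappa$ and $\rho(p)=\beta$. So \eqref{hyp} holds on all of $\Z[1/p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homology}]
The paths $\{0,a/p^m\}$ are closed in $X_0(N)$, since $p\nmid N$. Let $V$ be the quotient of the relative homology group $H_1(X_0(N),\mathrm{cusps};\Z)$ by the subgroup that they generate. For every finite quotient $A$ of $V$, the natural map $\Delta_0\to A$ is a modular symbol that satisfies \eqref{hyp} on $p^{-m}\Z$ with $\beta=0$. By Theorem \ref{symbols}, the class of $\{\infty,\gamma\infty\}$ vanishes in $A$ for all $\gamma\in\Gamma_1(N)$. As $V$ is a finitely generated abelian group, this class vanishes in $V$. These classes generate the image of $H_1(X_1(N),\Z)$.
\end{proof}

\section{The $\lambda$-invariant}
We keep the integer $m$ of \S4.

\subsection{Ordinary newforms}
Fix a sign, and write $F=F^\pm$ and $\nu=\nu^\pm$. We first show that divisibility of $\nu$ by a power of $\varpi$ can be tested modulo $p^m$.

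\begin{prop}\label{test}
Let $t\geq1$. If $\nu(a+p^m\Z_p)\in\varpi^t\cO$ for all $a\in\Z_p^*$, then $\nu$ takes all its values in $\varpi^t\cO$.
\end{prop}
\begin{proof}
We work in the finite ring $A=\cO/\varpi^t$. By additivity, $\nu(a+p^j\Z_p)=0$ for $1\leq j\leq m$. By \eqref{measure} and induction on $j$,
\begin{equation}\label{radial}
F(a/p^j)=\alpha^{-j}F(0)\qquad(p\nmid a)
\end{equation}
for $0\leq j\leq m$. Since $a_p=\alpha+p\alpha^{-1}$, the relation \eqref{hecke} at $x=0$ becomes
\[(\alpha+p\alpha^{-1})F(0)=2F(0)+(p-1)\alpha^{-1}F(0).\]
Equivalently, $(\alpha^{-1}-1)^2F(0)=0$. Put $\kappa=F(0)$ and $\beta=(\alpha^{-1}-1)F(0)$. The binomial formula gives $\alpha^{-j}F(0)=\kappa+j\beta$ for all $j\geq0$.

So \eqref{hyp} holds on $p^{-m}\Z$. By Theorem \ref{symbols} it holds on $\Z[1/p]$, which means that \eqref{radial} holds for every $j$. Then \eqref{measure} shows that $\nu$ vanishes modulo $\varpi^t$.
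\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mu_0$ be the smallest $\mu$-invariant of a branch of the chosen sign. Suppose that every branch of this sign with $\mu=\mu_0$ has $\lambda\geq p^m$. Since $(1+T)^{p^m}-1\equiv T^{p^m}\bmod\varpi$, all the branches of this sign then lie in
\[\varpi^{\mu_0}(\varpi,T^{p^m})\subset\bigl(\varpi^{\mu_0+1},(1+T)^{p^m}-1\bigr).\]
The elements $(1+T)^l$, for $0\leq l<p^m$, form an $\cO$-basis of $\cO[[T]]/((1+T)^{p^m}-1)$. Reading off coefficients in this basis, we get
\[\sum_{\zeta\in W_0}\chi(\zeta)\,\nu\bigl(\zeta(1+p^*)^l+p^*p^m\Z_p\bigr)\equiv0\bmod\varpi^{\mu_0+1}\]
for all $l$ and all $\chi$ of the chosen sign.

The square matrix $(\chi(\zeta))$ is invertible over $\Z_p$. For $p=2$ it has a single entry, which is $\pm1$. For odd $p$ it is, up to unit factors, the Vandermonde matrix of the $\zeta^2$, and these are distinct modulo $p$. So each term of the sum is divisible by $\varpi^{\mu_0+1}$. Using $\nu(-U)=\pm\nu(U)$ and additivity, we see that the hypothesis of Proposition \ref{test} holds with $t=\mu_0+1$. Hence every branch of the chosen sign is divisible by $\varpi^{\mu_0+1}$. This contradicts the definition of $\mu_0$.
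\end{proof}

\subsection{Elliptic curves}
\begin{proof}[Proof of Corollary \ref{elliptic}]
By the modularity theorem \cite{BCDT}, $E$ corresponds to a newform $f$ of weight $2$ on $\Gamma_0(N)$. Up to a non-zero constant, the $p$-adic $L$-function of $E$ over $\Q_\infty$ is the branch $L_1(f,T)$ of the trivial character. For $p\in\{2,3\}$ this is the only branch of sign $+$. So Theorem \ref{main} bounds the analytic invariant.

By \cite[Theorem 17.4]{Ka}, the Pontryagin dual of the $p^\infty$-Selmer group of $E$ over $\Q_\infty$ is a torsion $\Z_p[[T]]$-module, and its characteristic series divides the $p$-adic $L$-function in $\Z_p[[T]][1/p]$. The algebraic invariant is therefore at most the analytic one.
\end{proof}

\begin{remark}
(1) Let $g$ be the genus of $X_0(N)$. The image of $H_1(X_1(N),\Z)$ has rank $2g$, so the conclusion of Theorem \ref{homology} forces $p^m\geq2g$. For fixed $p$ and large $N$, the least admissible $m$ therefore satisfies
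\[\log N\ll_p m\ll_\eps\exp\bigl((\log N)^\eps\bigr).\]
We do not know its true order of magnitude.

(2) The constant $C(\eps)$ is independent of $f$ and of $p$. We do not claim that it is effectively computable, because the proof of \eqref{zhang} uses the Siegel--Walfisz theorem.
\end{remark}

\end{document}
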